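# Golden-rule bound on the dynamic part of the sound attenuation in disordered solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the effect of thermal motion on a sound wave in a stable, classical, anharmonic solid of arbitrary structure. The exact dynamics in the Gibbs state is shown to be controlled by its first Born term, uniformly in the size of the sample. This result *i)* establishes the three-phonon golden rule up to times $T^{-1+\delta}$ whenever its rates are of order $T$, without translation invariance; *ii)* lowers the bound on the dynamic broadening from $T^{1/2}$ to almost $T$ in disordered networks with extended modes and cubic couplings of random sign; and *iii)* proves that in a three-dimensional anharmonic lattice with mass disorder $\sigma$ the line is the harmonic, temperature-independent one for $T$ almost up to $\sigma^2$.

---

A sound wave in a glass loses coherence both by scattering from the frozen structure and by exchanging energy with thermal vibrations. Ruocco *et al.* [1] found that the THz linewidth of glycerol does not vary between 16 and 167 K. They inferred that it is structural, and wrote the width as a structural part plus a dynamic part of the kind computed by Fabian and Allen [2]. Later work found a Rayleigh regime in the structural part [3], detected anharmonic damping at THz frequencies in a network glass [4], and separated the two parts in simulations [5]. Calculations of the structural part start from the harmonic solid [6]. Calculations of the dynamic part use the golden rule [7], with no estimate of its error.

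Such an estimate is delicate. A direct Duhamel bound justifies harmonic motion only for times $t\ll T^{-1/2}$, whereas the golden rule predicts $t\ll T^{-1}$. Rigorous results on longer times concern the Fermi–Pasta–Ulam (FPU) chain [8], translation-invariant wave equations [9], an integrable equation [10], or pinned systems with localized modes [11]. We know of none for a three-dimensional disordered solid that carries sound.

This Letter closes the gap between the two time scales, up to an arbitrarily small power of $T$, under a condition on the harmonic modes and their cubic couplings. We then verify the condition for two classes of disordered solids. The control of a Dyson series by its first term, and the use of matrix concentration for that term, are due to Black, Drogin and Hernández [12], who treated a linear Schrödinger equation. The new step is Lemma 1. It brings the nonlinear dynamics in the non-Gaussian Gibbs state into such a linear form, with errors independent of the number of atoms.

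We consider $N$ displacements $u$, with mass matrix $m$ and energy $U=\sum_bV_b(d_b\cdot u)$. Here $d_b\cdot u$ is a bond stretch, or any other combination of relative displacements. The geometry is arbitrary, and rigid displacements are factored out. We assume that $m^{-1}$, $\sum_bd_bd_b^{\mathsf T}$ and the second, third and fourth derivatives of the $V_b$ are bounded, and that the solid is uniformly stable:

$$\nabla^2U(u)\ge C^{-1}\sum_bd_bd_b^{\mathsf T}\quad\text{for all }u.\tag{1}$$

Constants $C$ and $O(\cdot)$ depend on these bounds and on the exponent $\delta$ below, never on $N$ or $T$.

Displacements are measured from the mean positions, and $k_b=V_b''(0)$, $g_b=V_b'''(0)$. The harmonic reference is the network of springs $k_b$. It contains the structural disorder and the static effect of thermal expansion. The $k_b$ and $g_b$ may be prescribed, since linear terms in the $V_b$ can be adjusted to keep the mean at $u=0$.

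Put $k_B=1$, $\epsilon=T^{1/2}$, $\Phi=\nabla^2U(0)$ and $x=(\Phi^{1/2}u,\,m^{1/2}\dot u)/\epsilon$. The Gibbs average $\langle\cdot\rangle$ has weight $e^{-E}$, with $\langle x\rangle=0$, and

$$\dot x=-M\nabla E,\qquad E=\tfrac12|x|^2+\sum_bW_b(y_b),\qquad y_b=f_b\cdot x,$$

$$M=\begin{pmatrix}0&-\Phi^{1/2}m^{-1/2}\\ m^{-1/2}\Phi^{1/2}&0\end{pmatrix},\qquad f_b=(\Phi^{-1/2}d_b,\,0).$$

The matrix $M$ is bounded and antisymmetric, with eigenvalues $\pm i\omega_\alpha$. The anharmonic terms obey

$$W_b''(y)=\epsilon g_by+\rho_b(y),\qquad|\rho_b|\le C\epsilon^2y^2,\qquad|W_b''|\le C\epsilon|y|.\tag{2}$$

Call a family of vectors $a_j$ *bounded* if $\sum_j|a_j\cdot v|^2\le C|v|^2$ for all $v$, or equivalently $|\sum_js_ja_j|^2\le C\sum_j|s_j|^2$. By (1), the $f_b$ form a bounded family and $\nabla^2E\ge1/C$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor. The symbol $\|\cdot\|$ denotes the operator norm of a matrix, or the root mean square of an observable.

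A wave is an observable $X(t)=\lambda\cdot x(t)$, with $\lambda$ a real or complex unit vector and root-mean-square frequency $\omega_\lambda=|M\lambda|$. The longitudinal current at wave vector $Q$ is one example; its spectrum is proportional to $\omega^2S(Q,\omega)$ in the one-phonon approximation. Harmonic motion would give $X_0(t)=(e^{tM}\lambda)\cdot x(0)$, which includes all the structural attenuation. The dynamic part is therefore measured by

$$D(t)=\|X(t)-X_0(t)\|.$$

Let $S_T(\omega)$ and $S_0(\omega)$ be the spectra of the wave in the true and in the harmonic solid, both convolved with a Lorentzian resolution of half-width $\eta$.

The first Born term is the matrix

$$B(t)=\sqrt{T/2}\int_0^t\Theta_sM\,ds,\qquad\Theta_s=\sum_bg_b\,[f_b(s)\otimes f_b(s)]\,f_b(s)^{\mathsf T},\tag{3}$$

where $f_b(s)=e^{-sM}f_b$. If $\lambda$ is the complex amplitude of a normal mode $\alpha$, then

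$$|B(t)\lambda|^2=\frac T{16}\sum_{\beta,\beta'}\sum_{\pm,\pm}\frac{V_{\alpha\beta\beta'}^2}{\omega_\beta^2\omega_{\beta'}^2}\,\frac{\sin^2(\Delta t/2)}{(\Delta/2)^2},$$

with $\Delta=\omega_\alpha\pm\omega_\beta\pm\omega_{\beta'}$ and $V_{\alpha\beta\beta'}$ the cubic force constant between mass-normalized modes. This is $t$ times the classical three-phonon rate of Ref. [7], at resolution $1/t$. We define the largest such rate, and the rate of the chosen wave, by

$$\gamma(\tau)=T+\sup_{t\le\tau}\frac{\|B(t)\|^2}t,\qquad\gamma_\lambda(\tau)=T\omega_\lambda^2+\sup_{s,\;t\le\tau}\frac{|B(t)e^{sM}\lambda|^2}t.\tag{4}$$

Both are computed from harmonic modes alone, and $\gamma_\lambda\le C\gamma$.

**Theorem 1.** *Fix $0<\delta<1$ and let $T\le1/2$. Let $\tau\ge1$ satisfy $\tau\gamma(\tau)\le T^\delta$. Evaluate $\gamma$ and $\gamma_\lambda$ at $\tau$, and put $\Gamma_*=(\gamma_\lambda/\tau)^{1/2}$. Then*

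$$D(t)=[1+O(T^{1/2})]\,|B(t)\lambda|+O\big(t\sqrt{\gamma\gamma_\lambda}\,\ln(1/T)\big)\qquad(t\le\tau),\tag{5}$$

$$D(t)\le C\big(\sqrt{\gamma_\lambda t}+\Gamma_*t\big)\qquad(\text{all }t\ge0),\tag{6}$$

$$\int|S_T-S_0|\,d\omega\le C\big(\sqrt{\Gamma_*/\eta}+\sqrt T\big)\qquad(\text{all }\eta>0).\tag{7}$$

Thus $\Gamma_*$ bounds the dynamic broadening: every feature of the line much wider than $\Gamma_*$ is structural. Since $\gamma(\tau)\le CT\tau$ always holds, there are three levels at small $T$.

| Condition on the golden-rule rates | $\tau$ | Bound on $\Gamma_*$ |
|---|---|---|
| none | $1$ | $C\omega_\lambda T^{1/2}$ |
| $\gamma_\lambda(\tau)\le CT\omega_\lambda^2$ | $T^{-1/2+\delta}$ | $C\omega_\lambda T^{3/4-\delta/2}$ |
| $\gamma(\tau)\le CT$ | $T^{-1+2\delta}$ | $CT^{1-\delta}$ |

Equation (5) is an equality, and it shows that the first and last exponents cannot be improved. Two coupled modes in 2:1 resonance give $D\propto T^{1/2}t$. In the last row, if $|B(t)\lambda|^2$ is of order $Tt$, then $D^2$ equals the golden-rule value to leading order for all $t\le\tau$.

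The proof uses the Appell, or generalized Wick, polynomials of the Gibbs state [13]. For a polynomial $\varphi(z)$, let $P\varphi$ be the unique polynomial with $\langle P\varphi(x+z)\rangle=\varphi(z)$. The map $P$ commutes with derivatives, $\langle P\varphi\rangle=\varphi(0)$, and $P(\lambda\cdot z)=\lambda\cdot x$. We measure $\varphi$ by the Fock norm $\|\varphi\|_F^2=\sum_j|\nabla^j\varphi(0)|^2/j!$.

The Liouville operator $L=\nabla E\cdot M\nabla$ generates a unitary group in the Gibbs state. We compare it with $L_0+\epsilon A$, where

$$L_0=z\cdot M\nabla,\qquad A=\sum_bg_b\big[\tfrac12(f_b\cdot z)^2+(f_b\cdot z)(f_b\cdot\nabla)\big](f_b\cdot M\nabla).$$

**Lemma 1.** *For $\varphi$ of degree at most $n$, with constants that also depend on $n$:*

*(a) $\langle|P\varphi|^8\rangle^{1/8}\le C\|\varphi\|_F$;*

*(b) $\|y_bP\varphi-P(f_b\cdot z+f_b\cdot\nabla)\varphi\|\le C\epsilon\|\varphi\|_F$;*

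*(c) $\|LP\varphi-P(L_0+\epsilon A)\varphi\|\le C\epsilon^2\|M\nabla\varphi\|_F$;*

*(d) $\|P\varphi\|=[1+O(\epsilon)]\|\varphi\|_F$ if $\varphi$ is homogeneous.*

*Proof.* Since $\nabla^2E\ge1/C$, the Brascamp–Lieb inequality [14] gives

$$\|\psi\|^2\le|\langle\psi\rangle|^2+C\|\nabla\psi\|^2,\tag{8}$$

also for vector-valued $\psi$. Apply (8) to $|\psi|^{p/2}$ and use Hölder's inequality. For the $L^p$ norms with $p=4,8$ this gives $\|\psi\|_p\le C(\|\psi\|_{p/2}+\|\nabla\psi\|_p)$. Hence $\|\psi\|_8\le C(|\langle\psi\rangle|+\|\nabla\psi\|_8)$, and (a) follows by induction on the degree. In particular $\langle y_b^8\rangle\le C$.

Each remaining claim concerns a remainder $R[\varphi]$ that is linear in $\varphi$ and satisfies $\nabla R[\varphi]=R[\nabla\varphi]+Y[\varphi]$ for an explicit $Y$. By (8),

$$\|R[\varphi]\|^2\le|\langle R[\varphi]\rangle|^2+C\sum_k\|R[\partial_k\varphi]\|^2+C\|Y[\varphi]\|^2.$$

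Also $\sum_k\|\partial_k\varphi\|_F^2\le n\|\varphi\|_F^2$. By induction on the degree, it therefore suffices to bound the mean of $R$ and the norm of $Y$.

For (b), call the remainder $r_b[\varphi]$. Here $Y=0$. Integration by parts gives $\langle r_b[\varphi]\rangle=-\langle hP\varphi\rangle$, where

$$h=f_b\cdot(\nabla E-x)=\sum_{b'}(f_b\cdot f_{b'})\,W_{b'}'(y_{b'}).$$

The function $h$ has zero mean. By (8), (2) and the boundedness of the family $f_b$,

$$\|h\|^2\le C\sum_{b'}(f_b\cdot f_{b'})^2\|W_{b'}''\|^2\le C\epsilon^2.$$

Together with (a), this proves (b).

For (c), the mean vanishes, because the Gibbs state is stationary and $(L_0+\epsilon A)\varphi$ vanishes at $z=0$. Put $\varphi_b=f_b\cdot M\nabla\varphi$. Direct differentiation gives

$$\nabla L\psi=L\nabla\psi+M\nabla\psi+\sum_bf_b\,W_b''\,(f_b\cdot M\nabla\psi),$$

$$\nabla(L_0+\epsilon A)\varphi=(L_0+\epsilon A)\nabla\varphi+M\nabla\varphi+\epsilon\sum_bg_bf_b\,(f_b\cdot z+f_b\cdot\nabla)\varphi_b.$$

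Therefore $Y=\sum_bf_b\{\rho_bP\varphi_b+\epsilon g_br_b[\varphi_b]\}$. By (2), (a) and (b), each bracket has norm at most $C\epsilon^2\|\varphi_b\|_F$. Using twice that the $f_b$ are a bounded family, we get $\|Y\|\le C\epsilon^2\|M\nabla\varphi\|_F$.

For (d), let $\mathcal N=\nabla E\cdot\nabla-\nabla\cdot\nabla$, so that $\langle\bar\psi\,\mathcal N\psi\rangle=\|\nabla\psi\|^2$. The remainder $\mathcal NP\varphi-P(z\cdot\nabla\varphi)$ has zero mean. Its $Y=\sum_bf_bW_b''\,(f_b\cdot P\nabla\varphi)$ has norm $O(\epsilon)\|\varphi\|_F$. For $\varphi$ homogeneous of degree $j$ it follows that

$$j\|P\varphi\|^2=\|P\nabla\varphi\|^2+O(\epsilon)\|\varphi\|_F^2.$$

Since $j\|\varphi\|_F^2=\|\nabla\varphi\|_F^2$, induction gives (d). ∎

We next need the Dyson estimate of Refs. [10,12], in a form that keeps track of one vector. Let $e^{sG}$ be a unitary group and $Z$ a perturbation. Set $Z(s)=e^{-sG}Ze^{sG}$, $I_0=1$ and $I_j(t)=\int_0^tZ(s)I_{j-1}(s)\,ds$.

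**Lemma 2.** *Suppose that $\|Z\|^2\le\gamma$ and $\|I_1(t)\|^2\le\gamma t$ for $t\le\tau$. Suppose that a vector $v$ satisfies $|Ze^{sG}v|^2\le\gamma_v$ and $|I_1(t)e^{sG}v|^2\le\gamma_vt$ for all $s$ and $t\le\tau$. Then, with $\ell=\ln(2+\tau)$,*

$$|I_j(t)e^{sG}v|\le C_j\sqrt{\gamma_vt}\,\big(\ell\sqrt{\gamma t}\big)^{j-1}\qquad(j\ge1,\ t\le\tau).$$

*Proof.* Let $\mu_j^v(t)$ be the supremum over $s$ of the left side, divided by $\sqrt{\gamma_vt}\,(\gamma t)^{(j-1)/2}$. Let $\mu_j(t)=\|I_j(t)\|/(\gamma t)^{j/2}$. Both are at most 1 if $j=1$ or $t\le1$. Splitting the time interval in half gives

$$I_j(t)=\sum_{i=0}^je^{-tG/2}I_i(t/2)\,e^{tG/2}I_{j-i}(t/2).$$

For $j\ge2$ this implies

$$\mu_j^v(t)\le\mu_j^v(t/2)+\sum_{0<i<j}\mu_i(t/2)\,\mu_{j-i}^v(t/2),$$

and the same inequality for $\mu_j$. At most $C\ell$ halvings reach $t\le1$. Induction on $j$ gives $\mu_j,\mu_j^v\le C_j\ell^{j-1}$. ∎

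*Proof of Theorem 1.* Take $G=L_0$, $Z=\epsilon A$ and $v=\lambda\cdot z$. We work on polynomials of degree at most $n+2$, with $n$ fixed below. The group $e^{sL_0}$ rotates $z$ and preserves the Fock norm. Conjugation by it replaces $f_b$ by $f_b(s)$. With $M_2=M\otimes1+1\otimes M$,

$$Z(s)=\frac\epsilon2\Big[(z\otimes z)\cdot\Theta_sM\nabla-(M_2\Theta_sz)\cdot(\nabla\otimes\nabla)\Big].$$

At bounded degree, the norm of each term is at most a constant times the operator norm of its coefficient matrix. The families $f_b$ and $f_b\otimes f_b$ are bounded, so $\|\Theta_s\|\le C$. Moreover $M_2\Theta_s=\Theta_sM-d\Theta_s/ds$. Hence

$$\|I_1(t)\|\le C\|B(t)\|+C\epsilon\min(1,t)\le C\sqrt{\gamma t}.$$

On the linear polynomial $v$ only the first term acts, and $\|I_1(t)e^{sL_0}v\|_F=|B(t)e^{sM}\lambda|$. Lemma 2 thus applies, with rates $C\gamma$ and $C\gamma_\lambda$. Its expansion parameter is $\theta=\ell\sqrt{\gamma\tau}\le CT^{\delta/3}$.

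Set $c(t)=e^{tL_0}\sum_{j=0}^nI_j(t)v$, and let $R$ be the remainder in Lemma 1(c). Then

$$\frac d{dt}\,e^{-tL}Pc(t)=-e^{-tL}\big\{\epsilon PAe^{tL_0}I_n(t)v+R[c(t)]\big\}.$$

Choose $n$ so that $\theta^{n-1}\le C\epsilon$. Unitarity and Lemmas 1 and 2 give, for $t\le\tau$,

$$\|X(t)-Pc(t)\|\le CTt\,\big(\omega_\lambda+\sqrt{\gamma_\lambda\tau}\big)\le Ct\sqrt{\gamma\gamma_\lambda}.$$

In $Pc(t)$, the term $j=0$ is $X_0(t)$. The term $j=1$ has norm $[1+O(\epsilon)]|B(t)\lambda|$, by Lemma 1(d). The other terms total at most $C\ell t\sqrt{\gamma\gamma_\lambda}$. Since $\tau\le1/T$, this proves (5). It also gives $D(t)\le C\sqrt{\gamma_\lambda t}$ for $t\le\tau$.

For longer times, telescope over intervals of length $\tau$. The exact evolution is unitary, and $\gamma_\lambda$ is unchanged by $\lambda\to e^{sM}\lambda$. So $D(t)\le C(1+t/\tau)\sqrt{\gamma_\lambda\tau}$, which proves (6).

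Finally,

$$S_T(\omega)=\frac\eta\pi\Big\|\int_0^\infty e^{(i\omega-\eta)t}X(t)\,dt\Big\|^2.$$

By the Cauchy–Schwarz inequality and Plancherel's theorem, replacing $X$ by $X_0$ changes this function in $L^1$ by at most

$$C\Big[\int_0^\infty\eta\,e^{-2\eta t}D(t)^2\,dt\Big]^{1/2}\le C\big(\sqrt{\gamma_\lambda/\eta}+\Gamma_*/\eta\big).$$

The resulting function is $[1+O(\epsilon)]S_0$, by Lemma 1(d). Since $\gamma_\lambda\le C\Gamma_*$, this proves (7) for $\eta\ge\Gamma_*$. For smaller $\eta$ the bound is trivial. ∎

We now estimate $\gamma$ in disordered solids. Say that a vector has *density at most $K$* if its spectral weight under the harmonic flow is at most $KT$ in every frequency window of length $T$. For $f_b$, this is a bound on the local density of states at bond $b$. Put $\Lambda=\ln(N/T)$.

**Theorem 2.** *Let $\delta<1/10$, let $T$ be small, and let $\ln N\le T^{-\delta}$. Each of the following holds with probability at least $1-CT$, simultaneously for all waves and with an admissible choice of $\tau$.*

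*(i) Suppose that the $g_b$ are independent with zero mean, and that every $f_b$ has density at most $K$. Then $\gamma(1/T)\le C(1+K)T\Lambda$. If $K\le T^{-\delta}$, then $\Gamma_*\le CT^{1-3\delta}$.*

*(ii) Suppose that a solid has $\gamma(1/T)\le CT\Lambda$, and that the unit vectors $\pi_i$ of its single-atom momenta have bounded density. Multiply each $m_i^{-1/2}$ by $1+\sigma\xi_i$, where $0<\sigma\le1/2$ and the $\xi_i$ are independent, with zero mean and $|\xi_i|\le1$. The disordered solid then has*

$$\Gamma_*\le CT^{-5\delta}\big(T+\sigma T^{1/2}\big).\tag{9}$$

*Proof.* Let $a_j$ and $c_j$ be bounded families of density at most $K$, evolving under harmonic flows in spaces of dimension $O(N^2)$. Put $Z_j=\int_0^ta_j(s)c_j(s)^{\mathsf T}ds$. For independent, bounded $\xi_j$ of zero mean we claim that, with probability at least $1-T$,

$$\Big\|\sum_j\xi_jZ_j\Big\|^2\le C(1+K)\Lambda t\qquad\text{for all }t\le1/T.\tag{10}$$

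Let $h$ be supported in $[0,t]$, and let $\nu$ be the spectral measure of $a_j$. Summing over windows of length $T$ gives

$$\Big|\int h(s)a_j(s)\,ds\Big|^2=\int|\hat h|^2d\nu\le KT\int\big(T^{-1}|\hat h|^2+2|\hat h\hat h'|\big)d\omega\le CK\int|h|^2ds.$$

Take $h=c_j(s)\cdot w$ and sum over $j$. This gives $\|\sum_jZ_j^{\mathsf T}Z_j\|\le CKt$, and likewise $\|\sum_jZ_jZ_j^{\mathsf T}\|\le CKt$.

The matrix Hoeffding inequality [15] states that, if both norms are at most $\kappa$ and $|\xi_j|\le1$, then $\|\sum_j\xi_jZ_j\|\ge r$ has probability at most $ne^{-r^2/8\kappa}$. Here $n$ is the number of rows plus columns. A union bound over integer times proves (10) at those times. The integrand has bounded norm, which covers the times in between.

For (i), apply (10) to (3), with $a_b=f_b\otimes f_b$ and $c_b=M^{\mathsf T}f_b$. The spectral measure of $a_b$ is the convolution of that of $f_b$ with itself, so its density is at most $CK$. This bounds $\gamma$. When $K\le T^{-\delta}$, take $\tau=T^{4\delta-1}$.

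For (ii), the vectors $f_b$ and the matrix $\Theta=\Theta_0$ do not depend on the masses. Only $M$ changes, from $M^0$ to $M^0+J$, where

$$J=\sigma\sum_i\xi_i\big(\pi_i\pi_i^{\mathsf T}M^0+M^0\pi_i\pi_i^{\mathsf T}\big).$$

Applying (10) to each Cartesian component gives

$$\Big\|\int_0^te^{-sM^0}Je^{sM^0}ds\Big\|^2\le C\sigma^2\Lambda t.$$

Now consider the block matrices

$$\mathcal G=\begin{pmatrix}M&0\\ \sigma\Theta M&M_2\end{pmatrix},\qquad G=\begin{pmatrix}M^0&0\\0&M_2^0\end{pmatrix}.$$

The lower left block of $e^{t\mathcal G}$ has norm $\sigma\sqrt{2/T}\,\|B(t)\|$. The perturbation $\mathcal G-G$ meets the hypotheses of Lemma 2, with both rates $C\sigma^2\Lambda$, up to the time $\tau_0=\min(T^{-1},T^{2\delta}\sigma^{-2})$. For the diagonal blocks this is the preceding bound. For $\sigma\Theta M^0$ it is the hypothesis on the original solid. The remaining term $\sigma\Theta J$ contributes at most $C\sigma^2t\le C\sigma\sqrt t$.

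The expansion parameter is again at most $CT^{\delta/3}$, and $\|e^{t\mathcal G}\|\le C/T$. Truncate the Dyson series of $e^{t\mathcal G}$ at order $n$. The remainder is at most $CT^{-2}\sup_{s\le t}\|I_n(s)\|$, which is below $C\sigma\sqrt{\Lambda t}$ for a large fixed $n$. The other terms of positive order obey the same bound, so $\|B(t)\|^2\le CT\Lambda t$ for $t\le\tau_0$.

For longer times, $B(t)$ is a sum of $\lceil t/\tau_0\rceil$ rotated terms of this kind. Therefore

$$\gamma(\tau)\le CT^{1-3\delta}(1+\sigma^2\tau)\qquad(\tau\le1/T).$$

The choice $\tau=T^{5\delta}/(T+\sigma T^{1/2})$ is admissible in Theorem 1, and $\Gamma_*\le C/\tau$ gives (9). ∎

Part (i) requires no weakness of the disorder. As an example of purely topological disorder, take scalar displacements and unit springs and masses on a random regular graph of fixed degree at least 3. Huang and Yau [16] proved three facts that hold with probability tending to one:

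- every normalized eigenvector has squared entries at most $(\ln N)^C/N$;
- the nontrivial eigenvalues lie within $N^{-c}$ of their Kesten–McKay positions;
- in particular, the spectrum has a gap above the translation mode.

Together these give $K\le(\ln N)^C$ for $N\ge T^{-1/c}$. With cubic couplings of random sign, the dynamic broadening of this network is therefore at most $T^{1-3\delta}$, up to a constant, for sizes up to a stretched exponential in $1/T$.

Part (ii) needs no randomness in the anharmonicity. Its hypotheses hold for the three-dimensional FPU lattice, $U=\sum_{i,\mu}V(u_{i+e_\mu}-u_i)$, on a periodic cube of side at least $1/T$. By translation invariance, its $k_b$ and $g_b$ do not depend on $T$. Its density of states is bounded, so only $\gamma$ remains to be checked.

Normalize the frequencies as $\omega_k=2|a|$, with $a_\mu=|\sin(k_\mu/2)|$. Take three wave vectors that sum to zero, with corresponding vectors ordered as $|c|\ge|a|\ge|b|$. The addition formula for the sine gives $c_\mu^2\le a_\mu^2+b_\mu^2+2a_\mu b_\mu(1-a_\mu^2)^{1/2}$. The Cauchy–Schwarz inequality and $\sum_\mu a_\mu^4\ge|a|^4/3$ then give

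$$|c|^2\le(|a|+|b|)^2-\tfrac13|a|^3|b|.$$

Hence $|a|+|b|-|c|\ge|a|^2|b|/12$, and every detuning obeys $|\Delta|\ge\omega_{\max}^2\omega_{\min}/C$.

The matrix $\Theta$ conserves wave vector, and its elements between plane waves are $O(N^{-1/2})$. Using $\min(t^2,4/\Delta^2)\le2t/|\Delta|$, we obtain

$$\|B(t)\|^2\le CTt\,\max_k\frac1N\sum_{k'\ne0,k}\frac{\omega_k^2}{\omega_{\max}^2\omega_{\min}}\le CTt\,\frac1N\sum_{k'\ne0}\frac1{\omega_{k'}}\le CTt.$$

Equation (9) therefore holds for the FPU lattice with random masses, with no further hypothesis. At fixed $Q$, the structural width of this solid is of order $\sigma^2$ [17]. By (7) and (9), the entire line is resolved, and equals the $T$-independent harmonic line up to a vanishing error, whenever $T^{1-10\delta}\ll\sigma^2$. The elementary $T^{1/2}$ bound gives this only for $T\ll\sigma^4$. Up to the arbitrarily small $\delta$, the new condition is the point at which a golden-rule rate of order $T$ would reach the structural width.

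In conclusion, the dynamic part of the attenuation in a uniformly stable classical solid is controlled by golden-rule rates computed from its harmonic modes, whatever its structure. This justifies calculations like those of Ref. [7] almost up to the lifetime they predict, when their rates are uniformly of order $T$. For the models above, it turns the non-dynamic origin inferred in Ref. [1] into a theorem. The results do not cover quantum effects, two-level systems or marginally stable solids, and we have not proved exponential decay at times of order $1/T$. For a strongly disordered three-dimensional glass, the bound $\gamma\le CT$ remains a hypothesis. Resonant triples of localized modes can violate it, in which case the $T^{3/4}$ bound still applies to any wave whose own golden-rule rate is of order $T$.
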